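\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm({\roman*})}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bP{{\mathbb P}}
\newcommand\gp{{\rm gp}}
\newcommand\id{{\rm id}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Pic{Pic}

\numberwithin{equation}{section}

\title[Abelian varieties as automorphism groups]
{Abelian varieties as automorphism groups, via cyclic covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
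By a theorem of Blanc and Brion, the abelian varieties over an algebraically
closed field that occur as automorphism group schemes of smooth projective
varieties are those with finitely many group automorphisms. We give a short
proof, based on one torsion point and one plane curve. It realizes such an
abelian variety of dimension $g\geq 1$ on a variety of dimension $g+1$,
which is the least possible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

The automorphisms of a projective variety $X$ over an algebraically closed
field form a group scheme $\Aut_X$, which is locally of finite type and has
Lie algebra $H^0(X,T_X)$ (see \cite[Thm.~3.7, Lem.~3.4]{MO}). We write
$\Aut(X)$ both for its reduced subgroup scheme and for its group of points.
Which abelian varieties arise as such groups? Lombardo and Maffei \cite{LM}
answered this question over the complex numbers, and Blanc and Brion
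\cite{BB} in all characteristics. The purpose of this note is to give a
simpler proof of \cite[Thm.~A]{BB}, which also controls the dimension
of~$X$:

\begin{maintheorem}\label{thm:main}
Over an algebraically closed field, consider an abelian variety $A$ of
dimension $g\geq 1$, and its group $\Aut_{\gp}(A)$ of algebraic group
automorphisms.
\begin{enumerate}
\item\label{main1}
If some projective variety $X$ satisfies $\Aut(X)=A$, then the group
$\Aut_{\gp}(A)$ is finite.
\item\label{main2}
Conversely, if this group is finite, then $\Aut_X=A$ for some smooth
projective variety $X$ of dimension $g+1$.
\end{enumerate}
\end{maintheorem}

We know of three earlier proofs of the existence of $X$. In \cite{LM} and
\cite{BB}, one takes $X=(A\times Y)/G$ for a finite subgroup $G\subset A$,
and much of the work goes into finding a variety $Y$ with trivial Albanese
variety whose full automorphism group is $G$. In \cite{LM}, the group $G$
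has prime order and acts freely on an explicit surface $Y\subset\bP^3$, so
that $\dim X=g+2$. In \cite{BB}, the variety $Y$ is a blow-up of
$(\bP^1)^{2g}$, whose automorphisms are found by studying its cone of
curves; there $\dim X=3g$. The third proof is due to Florence
\cite{Florence}, who blows up an abelian variety containing $A$. It relies
on the existence of simple abelian varieties of large dimension, and on
rigid configurations of curves and points in an auxiliary abelian variety.
That proof applies over any field, a generality that we do not pursue.

We keep the quotient construction of Lombardo and Maffei, with $G$ generated
by a point $t$ of prime order $\ell$, but we take for $Y$ a plane curve
$z^\ell=F(x,y)$. Neither the Jacobian nor the full automorphism group of
this curve has to be known. What matters is that $t$ has fixed points on
$X$, and that it is the only element of $A$ having a fixed point at which
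the determinant of the differential is a prescribed root of unity. So $t$
commutes with all automorphisms of $X$. For a suitable choice of $t$, the
whole of $A$ then does so as well, and we are left with a question about
$\ell$ points on $\bP^1$. When $g=1$, our varieties are isotrivial elliptic
surfaces of a classical kind; for the automorphism group schemes of the
analogous quotients with $Y$ of genus one, see \cite{Martin}.

For assertion \ref{main1}, the underlying ideas are not new: we use the
equivariant morphism of \cite[Lem.~3.2]{Brion} and the automorphisms of
\cite[\S 2]{LM} and \cite[\S 3]{BB}. The simplification is that these
automorphisms are given by a formula on $X$, so that there is no need to
present $X$ as a quotient and to descend them.

The note is organized as follows. Section~\ref{sec:prelim} lists the
textbook results that we use, and Section~\ref{sec:(i)} proves \ref{main1}.
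The variety of \ref{main2} is constructed in Section~\ref{sec:X}, and its
automorphism group scheme is determined in Section~\ref{sec:aut}.

\section{Preliminaries and notation}
\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$.
Varieties are integral but need not be normal, and points are $k$-points.
The abelian variety $A$ is written additively, $\tau_a$ is the translation
by $a\in A$, and $\widehat{A}=\Pic^0(A)$ is the dual abelian variety, whose
points are the classes of translation-invariant line bundles. We will use
the following standard facts.

\begin{enumerate}[label=\rm(\Alph*)]
\item\label{F:rigid}
(Rigidity lemma, \cite[\S 4]{Mumford}.) Let $B,V,W$ be varieties, with $B$
complete. A morphism $B\times V\to W$ which is constant on one fiber of the
projection to $V$ is constant on every such fiber.

\item\label{F:end}
The additive group of the ring $\End_{\gp}(A)$ is free of finite rank. For
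any isogeny $\varphi\colon A\to B$, there are a homomorphism
$\psi\colon B\to A$ and an integer $n\geq1$ with $\psi\circ\varphi=n\,\id$.
For any prime $\ell\neq p$, exactly $\ell^{2g}$ points of $A$ are killed by
$\ell$. See \cite[\S\S 6, 19]{Mumford}.

\item\label{F:dual}
If $M$ is an ample line bundle on $A$, then
$\varphi_M(a)=[\tau_a^*M\otimes M^{-1}]$ defines an isogeny
$\varphi_M\colon A\to\widehat{A}$. If $V$ is a variety with a point $x_0$,
and $M_x$ denotes the restriction to $A\times\{x\}$ of a given line bundle
on $A\times V$, then $x\mapsto[M_x\otimes M_{x_0}^{-1}]$ is a morphism
$V\to\widehat{A}$. See \cite[\S\S 6, 8, 13]{Mumford}.

\item\label{F:line}
Every morphism from $\bP^1$ to an abelian variety is constant
\cite[\S 3]{Milne}.

\item\label{F:quot}
A free action of a finite group $G$ on a smooth projective variety $V$ has
a categorical quotient $q\colon V\to V/G$. The morphism $q$ is finite and
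\'etale, and its fibers are the orbits \cite[\S 7]{Mumford}. The variety
$V/G$ is thus smooth. It is projective, since the tensor product of the
$G$-translates of an ample line bundle descends to an ample line bundle.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}\ref{main1}}
\label{sec:(i)}

Throughout this section, $X$ is a projective variety with $\Aut(X)=A$. The
next lemma is a form of a theorem of Nishi and Matsumura. We prove it by
the method of \cite[Lem.~3.2]{Brion}.

\begin{lemma}\label{lem:f}
Every point of $X$ has a finite stabilizer in $A$. Moreover, there are an
integer $n\geq 1$ and a morphism $f\colon X\to A$ such that
\[ f(a\cdot x)=na+f(x)\qquad (a\in A,\ x\in X). \]
\end{lemma}

\begin{proof}
Let $x_0\in X$, and let $B$ be the reduced neutral component of its
stabilizer. By \ref{F:rigid}, applied to the action $B\times X\to X$, the
group $B$ acts trivially. Hence $B=0$, which is the first assertion.

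Choose an ample line bundle on $X$, and let $M_x$ be its pull-back under
the orbit map $A\to X$, $a\mapsto a\cdot x$. This map is proper with finite
fibers, so $M=M_{x_0}$ is ample. By \ref{F:dual}, the formula
$h(x)=[M_x\otimes M^{-1}]$ defines a morphism $h\colon X\to\widehat{A}$.
Since $M_{a\cdot x}=\tau_a^*M_x$, we have
\[ h(a\cdot x)=[\tau_a^*(M_x\otimes M^{-1})]+[\tau_a^*M\otimes M^{-1}]
=h(x)+\varphi_M(a). \]
Take $\psi\colon\widehat{A}\to A$ with $\psi\circ\varphi_M=n\,\id$, as in
\ref{F:end}, and put $f=\psi\circ h$.
\end{proof}

Let $R=\End_{\gp}(A)$, so that $\Aut_{\gp}(A)=R^\times$. The ring $R/nR$ is
finite by \ref{F:end}. It is therefore enough to show that the homomorphism
$R^\times\to(R/nR)^\times$ is injective.

To each $w\in R$ we associate the morphism
\[ u_w\colon X\longrightarrow X,\qquad x\longmapsto w(f(x))\cdot x. \]
By Lemma~\ref{lem:f}, it satisfies
\begin{equation}\label{eq:twist}
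u_w(a\cdot x)=(a+nw(a))\cdot u_w(x).
\end{equation}
Taking $a=w'(f(x))$ with $w'\in R$, we get
$u_w\circ u_{w'}=u_{w+w'+nww'}$.

Now suppose that $v=1+nw$ lies in $R^\times$, and write $v^{-1}=1+nw'$. As
$R$ is torsion-free, both $w+w'+nww'$ and $w+w'+nw'w$ vanish. Thus $u_w$ is
an automorphism of $X$, with inverse $u_{w'}$. The group $\Aut(X)=A$ being
commutative, \eqref{eq:twist} becomes $a\cdot u_w(x)=v(a)\cdot u_w(x)$. So
$a$ and $v(a)$ are the same automorphism of $X$ for every $a\in A$, that
is, $v=1$. This proves Theorem~\ref{thm:main}\ref{main1}.

\begin{remark}
We have $\dim X\geq g+1$, so the dimension in
Theorem~\ref{thm:main}\ref{main2} is optimal. Indeed, the orbits of $A$ are
closed of dimension $g$, by Lemma~\ref{lem:f}. If $\dim X=g$, then $X$ is a
single orbit, and hence an abelian variety. But then $\Aut(X)$ is not
commutative, since $-\id$ does not commute with all translations.
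\end{remark}

\section{Proof of Theorem \ref{thm:main}\ref{main2}: the construction of $X$}
\label{sec:X}

For the rest of the note, the group $\Aut_{\gp}(A)$ is finite. We first
choose a torsion point of $A$ and a finite subset of $\bP^1$, each with
trivial stabilizer.

\begin{lemma}\label{lem:t}
There are a prime $\ell\geq5$, different from $p$, and a point $t\in A$ of
order $\ell$, such that $v(t)\neq t$ for all
$v\in\Aut_{\gp}(A)\setminus\{\id\}$.
\end{lemma}

\begin{proof}
The fixed points of any $v\neq\id$ form a closed subgroup of $A$ of
dimension at most $g-1$. Let $d_v$ be the number of its components. For a
prime $\ell\neq p$, at most $d_v\ell^{2g-2}$ points of this subgroup are
killed by $\ell$, by \ref{F:end} applied to its neutral component. Take
$\ell\geq5$ with $\ell^2>\sum_{v\neq\id}d_v$. Then one of the $\ell^{2g}$
points of $A$ killed by $\ell$ is fixed by no $v\neq\id$. This point is
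nonzero, since it is not fixed by $-\id$.
\end{proof}

\begin{lemma}\label{lem:S}
There is a set $S\subset\bP^1$ of $\ell$ points which is preserved by no
nontrivial automorphism of $\bP^1$.
\end{lemma}

\begin{proof}
Start with any set $S_0$ of $\ell-1$ points. The automorphisms of $\bP^1$
that send at least three points of $S_0$ into $S_0$ form a finite set
$\Gamma$, containing $\id$. Choose a point $s$ outside
$\bigcup_{\gamma\in\Gamma}\gamma^{-1}(S_0)$ and fixed by no element of
$\Gamma\setminus\{\id\}$; this excludes finitely many points. Put
$S=S_0\cup\{s\}$. An automorphism $\gamma$ preserving $S$ sends at least
$\ell-2\geq3$ points of $S_0$ into $S_0$, so $\gamma\in\Gamma$. Then
$\gamma(s)\notin S_0$, whence $\gamma(s)=s$ and $\gamma=\id$.
\end{proof}

Let $F(x,y)$ be a form of degree $\ell$ with zero set $S$, and let
$\zeta\in k$ be a primitive $\ell$-th root of unity. Consider the curve
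$C\subset\bP^2$ and its automorphism $\sigma$ given by
\[ C=\{z^\ell=F(x,y)\},\qquad \sigma([x:y:z])=[x:y:\zeta z]. \]
Since $\ell\neq p$ and the zeros of $F$ are simple, $C$ is smooth, and
hence irreducible. The projection $\pi\colon C\to\bP^1$,
$[x:y:z]\mapsto[x:y]$, is $\sigma$-invariant of degree $\ell$, so it is the
quotient by $\langle\sigma\rangle$.

\begin{lemma}\label{lem:C}
The pair $(C,\sigma)$ has the following properties.
\begin{enumerate}
\item\label{C1} $H^0(C,T_C)=0$.
\item\label{C2} The automorphism $\sigma$ has fixed points, and its
differential at each of them is the multiplication by $\zeta$.
\item\label{C3} The only automorphisms of $C$ commuting with $\sigma$ are
the powers of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{C1} The genus $(\ell-1)(\ell-2)/2$ of $C$ is at least $2$.

\ref{C2} The fixed points are the points with $z=0$, that is, those of
$\pi^{-1}(S)$. At each of them, $z/x$ or $z/y$ is a local parameter.

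\ref{C3} Such an automorphism descends to $\bP^1$. It permutes the fixed
points of $\sigma$, so the induced automorphism of $\bP^1$ preserves $S$,
and is trivial by Lemma~\ref{lem:S}. Our automorphism thus lies in the
Galois group $\langle\sigma\rangle$ of $\pi$.
\end{proof}

Let $G\subset A$ be the subgroup generated by $t$. It acts freely on
$A\times C$, with $t$ acting by $(a,c)\mapsto(a-t,\sigma(c))$. By
\ref{F:quot}, we obtain a smooth projective variety $X$ of dimension $g+1$
and an \'etale morphism
\[ q\colon A\times C\longrightarrow X=(A\times C)/G,\qquad
(a,c)\longmapsto[a,c]. \]
By definition, $[a',c']=[a,c]$ if and only if $a'=a+it$ and
$\sigma^i(c')=c$ for some integer $i$. The translations of the first factor
descend to an action of $A$ on $X$, for which
\begin{equation}\label{eq:action}
b\cdot[a,c]=[a+b,c],\qquad t\cdot[a,c]=[a,\sigma(c)].
\end{equation}

\section{Proof of Theorem \ref{thm:main}\ref{main2}: the automorphisms of $X$}
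\label{sec:aut}

We show in turn that $A$ is the neutral component $\Aut^0_X$, that it is
central in $\Aut(X)$, and that it is the whole of $\Aut_X$.

\begin{lemma}\label{lem:neutral}
The action of $A$ on $X$ induces an isomorphism $A\to\Aut^0_X$.
\end{lemma}

\begin{proof}
Let $c\in C$ be a point which is not fixed by $\sigma$. As $\ell$ is prime,
the orbit map $A\to X$, $a\mapsto[a,c]$, is injective on points. It is also
injective on tangent spaces, since $q$ is \'etale, so it is a closed
immersion. The homomorphism $A\to\Aut^0_X$ therefore has trivial schematic
kernel, and is a closed immersion too.

Since $q$ is \'etale and surjective, pulling back vector fields embeds
$H^0(X,T_X)$ into
\[ H^0(A\times C,T_{A\times C})=H^0(A,T_A)\oplus H^0(C,T_C). \]
This space has dimension $g$ by Lemma~\ref{lem:C}\ref{C1}. Hence
\[ g\leq\dim\Aut^0_X\leq\dim\Lie(\Aut_X)\leq g. \]
So the connected group scheme $\Aut^0_X$ is smooth of dimension $g$, and
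equals $A$.
\end{proof}

\begin{lemma}\label{lem:central}
Every automorphism $u$ of $X$ commutes with $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neutral}, conjugation by $u$ restricts to some
$v\in\Aut_{\gp}(A)$. By Lemma~\ref{lem:t}, we only need to check that
$v(t)=t$.

Let $c\in C$ be any fixed point of $\sigma$, and let $a\in A$. By
\eqref{eq:action}, the automorphism $t$ of $X$ fixes $[a,c]$, and lifts to
$\id\times\sigma$ along the \'etale map $q$. Thus
Lemma~\ref{lem:C}\ref{C2} gives
\begin{equation}\label{eq:det}
\det\bigl(t\mid T_{[a,c]}X\bigr)=\zeta .
\end{equation}
Choose one such point $x=[a,c]$, and write $u(x)=[a',c']$. This point is
fixed by $v(t)=u\circ t\circ u^{-1}$, which means that $v(t)=it$ and
$\sigma^i(c')=c'$ for some integer $i$. As $v(t)\neq0$, the prime $\ell$
does not divide $i$. So $\sigma(c')=c'$, and \eqref{eq:det} also holds at
$u(x)$. Now the differential of $u$ at $x$ conjugates the action of $t$ on
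$T_xX$ to that of $v(t)$ on $T_{u(x)}X$. Therefore
\[ \zeta=\det\bigl(t\mid T_xX\bigr)
=\det\bigl(v(t)\mid T_{u(x)}X\bigr)=\zeta^i . \]
Hence $i\equiv1\pmod\ell$ and $v(t)=t$.
\end{proof}

\begin{proposition}\label{prop:aut}
We have $\Aut_X=A$.
\end{proposition}

\begin{proof}
Each component of $\Aut_X$ contains a point. In view of
Lemma~\ref{lem:neutral}, it thus remains to show that every $u\in\Aut(X)$
lies in $A$.

The morphism $C\to X$, $c\mapsto[0,c]$, is injective on points and on
tangent spaces, so it identifies $C$ with a closed curve in $X$. By
\eqref{eq:action}, we have $X=A\cdot C$, and $t$ acts on $C$ as $\sigma$.
As a set, $C$ is the fiber at $0$ of the $A$-equivariant morphism
\[ \alpha\colon X\longrightarrow A/G,\qquad [a,c]\longmapsto a+G. \]

By Lemma~\ref{lem:central}, for all $c\in C$ we have
\[ \alpha(u(\sigma(c)))=\alpha(t\cdot u(c))=\alpha(u(c)). \]
So the morphism $\alpha\circ u|_C$, with values in the abelian variety
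$A/G$, factors through $\pi\colon C\to\bP^1$. It is constant by
\ref{F:line}. After composing $u$ with an element of $A$, this constant is
$0$, and then $u(C)=C$. The automorphism $u|_C$ commutes with $\sigma$, so
it equals some $\sigma^i$ by Lemma~\ref{lem:C}\ref{C3}. Thus $u$ agrees on
$C$ with the element $it\in A$. Both commute with $A$, so they agree on
$A\cdot C=X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
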